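# Adaptive non-parametric instrumental quantile regression without a curvature condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structural quantile function with an endogenous regressor solves a non-linear ill-posed integral equation. Optimal rates for its estimation have been known under one of two hypotheses: the function is smoother than the problem is ill-posed, or the equation is comparable to its linearisation. We show that neither is needed, and that the second fails in a Gaussian design. We select the dimension from the moment equations, by a contrast resembling that of Asin and Johannes (2016). The resulting estimator satisfies the oracle inequality of the linear model, for independent and for absolutely regular observations. It attains the minimax rates without logarithmic loss, and without knowledge of the smoothness or the degree of ill-posedness. The results hold above a smoothness threshold, which we prove to be sharp. For a class of designs that includes the Gaussian one, the threshold is $3/2$ whatever the degree of ill-posedness. In these designs the structural function is globally identified among continuously differentiable functions, but under endogeneity it is not even locally identified among Lipschitz functions.

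*Keywords:* Quantile regression, instrumental variable, non-linear inverse problem, identification, mixing, minimax theory, adaptation.

*JEL codes:* C13, C14, C26, C36.

## 1 Introduction

In non-parametric instrumental quantile regression a response $Y$, an endogenous regressor $X$ and an instrument $W$ are linked by
$$Y=h_0(X)+U,\qquad P(U\le 0\mid W)=\tau, \tag{1.1}$$
where $\tau\in(0,1)$ is given and the structural function $h_0$ is unknown. Thus $h_0$ solves an equation $M(h)=0$ which, unlike its counterpart in mean regression, is not linear. Let $T$ be the derivative of $M$ at $h_0$. We ask when $h_0$ can be estimated, adaptively, as well as if $M(h)$ were equal to $T(h-h_0)$.

The model goes back to Chernozhukov and Hansen (2005) and Chernozhukov, Imbens and Newey (2007). Suppose that $h_0$ has smoothness $p$ and that the singular values of $T$ decay like $j^{-a}$. Horowitz and Lee (2007) obtain the optimal rate $n^{-2p/(2p+2a+1)}$ for a Tikhonov estimator under a source condition that requires $p>a$. Gagliardini and Scaillet (2012) study the distribution of a related estimator. Chen, Chernozhukov, Lee and Newey (2014) show that injectivity of the derivative does not in general give local identification, and they restore it on source sets. When the singular values decay exponentially, such sets contain no class of finite smoothness.

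Chen and Pouzo (2012) allow any $p$. In exchange they assume a local curvature condition, under which $\|M(h)\|$ and $\|T(h-h_0)\|$ are comparable on the sieve. Dunker, Florens, Hohage, Johannes and Mammen (2014) use the related tangential cone condition. Recently, Feng, Jiang, Jiao, Kang and Liu (2026) have bounded the excess risk of a neural network estimator. It has remained open whether the linear rates hold without these restrictions, and how smooth $h_0$ really has to be.

A second difficulty is the choice of the tuning parameter. For the linear model, data-driven choices are given by Asin and Johannes (2016), Chen, Christensen and Kankanala (2025) and Tan and Syrgkanis (2026). For non-linear models, Dunker (2021) stops a Gauss–Newton iteration by Lepski's principle, again under source and non-linearity conditions. We know of no result on exact adaptation to smoothness and ill-posedness in (1.1).

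Our contrast resembles that of Asin and Johannes (2016), which builds on Lepski (1990) and Goldenshluger and Lepski (2011). They compare the Galerkin estimator of dimension $m$ with all estimators of larger dimension $k$, allowing for a penalty. In (1.1) the larger estimators may converge to spurious roots, and the penalty would involve the unknown operator $T$. We therefore compare a candidate of dimension $m$ directly with the first $k$ moment equations, for every $k\ge m$. The quantile residual is bounded, so the penalty becomes explicit. From the same paper we take the treatment of dependence by coupling, and the use of bounded pair densities to keep the mixing coefficients out of the penalty.

Other ingredients also have precedents. Choosing a discretisation level from residuals is classical (Kaltenbacher, 2000), as are residual tests at all scales (Nemirovskii, 1985). Our condition on the remainder of $M$ is a quantitative relative of range invariance (Kaltenbacher, Neubauer and Scherzer, 2008).

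The contribution has three parts.

1. We measure the non-linearity by an index $c$. For $p>\max(c,1/2)$ we prove an oracle inequality and exact adaptive minimax rates. A bounded derivative of the density gives $c=a$, but $c$ is often much smaller.
2. The restriction $p>c$ cannot be relaxed. In particular, smoothness $p<a$ is not enough when nothing more than a bounded derivative is assumed.
3. Suppose that $U$ acts on $X$ by a monotone transformation and does not otherwise alter the dependence between $X$ and $W$. Then $c=3/2$ for every degree of ill-posedness. We prove global identification above this threshold and, under endogeneity, failure of local identification below it.

Two limitations should be stated. The estimator searches a known compact set, as is usual for non-linear problems. The search is not convex, and we make no claim about its computational cost.

Section 2 contains the assumptions and the estimator, Section 3 the oracle inequality, and Section 4 the minimax results and the thresholds. The proofs are in the Appendix.

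## 2 Assumptions and methodology

**Basic model assumptions.** The variables $X$ and $W$ take values in unit cubes, and $\|\cdot\|$ is the $L^2$-norm for Lebesgue measure. We observe $(Y_i,X_i,W_i)$, $1\le i\le n$. One integer $D\ge1$ serves as the constant in all assumptions. It is not known to the statistician.

**Assumption 1.** *The observations come from a strictly stationary process with $\beta$-mixing coefficients $\beta_j\le D\exp(-j^{1/D})$. The vector $(Y,X,W)$ has a density $q\le D$ that is continuous in $y$. The densities of $W_0$ and of $(W_0,W_j)$, $j\geq1$, are bounded by $D$.*

Independent samples with bounded densities are a special case.

**Bases and function classes.** Let $(e_j)$ and $(\psi_l)$ be orthonormal bases on the domains of $X$ and $W$. We require
$$\sum_{j\le m}e_j^2\le\Lambda m,\qquad \sum_{l\le m}\psi_l^2\le\Lambda m\qquad(m\ge1)$$
for a known $\Lambda\ge1$. Trigonometric and wavelet bases qualify. Let $\Pi_m$ be the projection onto $V_m=\operatorname{span}(e_1,\dots,e_m)$, with $\Pi_0=0$, and let $Q_k$ be the projection onto $\operatorname{span}(\psi_1,\dots,\psi_k)$. Put
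$$\|h\|_{(p)}=\sup_{m\ge0}(m+1)^p\|h-\Pi_mh\|,\qquad \mathcal F(p,r)=\{h:\|h\|_{(p)}\le r\}.$$
The set $\mathcal F(p,r)$ is compact in $L^2$ and contains the ellipsoid $\sum_j j^{2p}\langle h,e_j\rangle^2\le r^2$. For scalar $X$, the index $p$ counts derivatives.

Throughout, $h_0\in\mathcal F(p_0,r_0)$ for known $p_0>1/2$ and $r_0>0$. The search set is $\mathcal H=\mathcal F(p_0,2r_0)$. We write $b_m=\|h_0-\Pi_mh_0\|$.

**The operator and its remainder.** Define
$$M(h)(w)=\iint(\mathbf 1\{y\le h(x)\}-\tau)\,q(y,x,w)\,dy\,dx,\qquad Tg(w)=\int q(h_0(x),x,w)g(x)\,dx,$$
and $R(h)=M(h)-T(h-h_0)$. Model (1.1) says that $M(h_0)=0$. The ill-posedness is described by a sequence $1=t_1\ge t_2\ge\dots>0$.

**Assumption 2.** *(a) $\|Tg\|\le Dt_{m+1}\|g\|$ for all $m\ge0$ and $g\perp V_m$. (b) $\|Q_{Dm}Tg\|\ge t_m\|g\|/D$ for all $m\ge1$ and $g\in V_m$.*

These are the usual sieve conditions of the linear theory (Blundell, Chen and Kristensen, 2007). They follow from the extended link condition used by Asin and Johannes (2016), and they concern only the derivative at $h_0$.

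We measure the remainder in the norm $N_m$ given by
$$N_m(v)^2=\min_g\big\{\|g\|^2+t_{m+1}^{-2}\|v-Tg\|^2\big\}.$$
This norm is small when $v$ can be imitated by a small change of the structural function, even if $v$ is large compared with $t_{m+1}$.

**Assumption 3.** *For some $c\ge0$, all $h\in\mathcal H$ and all $m\ge1$,*
$$N_m(R(h))\le Dm^c\big(\|h-h_0\|+m^{-p_0}\big)\|h-h_0\|.$$

There is a simple sufficient condition. If $q$ is continuously differentiable in $y$ and $\delta=h-h_0$, then
$$R(h)=\int\!\!\int_0^{\delta(x)}(\delta(x)-u)\,\partial_yq(h_0(x)+u,x,\cdot)\,du\,dx .$$
By Minkowski's inequality, Assumption 3 therefore holds whenever $\sup_{y,x}N_m(\partial_yq(y,x,\cdot))\le Dm^c$.

For example, let $t_j=j^{-a}$. If $\partial_yq$ is bounded, the choice $g=0$ gives $c=a$. If $Te_j=t_j\psi_j$, then $N_m(v)^2=\sum_j\langle v,\psi_j\rangle^2/(t_j^2+t_{m+1}^2)$. In that case Sobolev smoothness $b\le a$ of $\partial_yq$ in $w$, uniformly in $(y,x)$, gives $c=a-b$. Section 4.3 treats designs with $c=3/2$ for arbitrary $(t_j)$.

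**Assumption 4.** *There is a function $\omega:(0,\infty)\to\mathbb N$ such that $h\in\mathcal H$ and $\|h-h_0\|\ge\varepsilon$ imply $\|Q_{\omega(\varepsilon)}M(h)\|\ge1/\omega(\varepsilon)$.*

For a given law this only says that $h_0$ is the unique root of $M$ in $\mathcal H$. Indeed, uniqueness makes the open sets $\{h:k\|Q_kM(h)\|>1\}$ an increasing cover of the compact set $\{h\in\mathcal H:\|h-h_0\|\ge\varepsilon\}$. The function $\omega$ makes this property uniform over a model, and it affects only constants.

**Data-driven dimension selection.** The empirical moments are
$$\widehat M_k(h)=\frac1n\sum_{i=1}^n\big(\mathbf 1\{Y_i\le h(X_i)\}-\tau\big)\big(\psi_1(W_i),\dots,\psi_k(W_i)\big)^{t}.$$
Their expectation $M_k(h)$ has Euclidean norm $|M_k(h)|=\|Q_kM(h)\|$. Set
$$\ell_n=e^{\sqrt{\log n}},\qquad K_n=\lceil\sqrt n/\ell_n\rceil,\qquad s_k^2=\Lambda\,\frac{k+\ell_n}{n},\qquad \operatorname{pen}_k=25s_k^2 .$$
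Let $\mathcal H_m$ be a maximal $1/n$-separated subset of $\mathcal H\cap V_m$ in $L^2$. It has at most $(1+4r_0n)^m$ elements. Define the contrast and the selected dimension by
$$\Upsilon_m(h)=\max_{m\le k\le K_n}\big\{|\widehat M_k(h)|^2-\operatorname{pen}_k\big\},\qquad \widehat m=\min\Big\{m\le K_n:\min_{h\in\mathcal H_m}\Upsilon_m(h)\le0\Big\}.$$
The estimator $\widehat h$ is a minimiser of $\Upsilon_{\widehat m}$ over $\mathcal H_{\widehat m}$. If no dimension qualifies, we put $\widehat h=0$.

In mean regression the analogue of $\widehat M_k(h)$ is the empirical Galerkin matrix applied to the difference between the $k$-th Galerkin estimator and $h$. So $\Upsilon_m$ is the contrast of Asin and Johannes, measured in the image space. The procedure uses neither $(t_j)$, $c$, $D$, $\omega$ nor any estimate of $T$.

## 3 Oracle risk bound

### 3.1 Stability and approximation

Two deterministic results replace the curvature condition. The first says that the non-linear equation obeys the same error bound as the linear one.

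**Proposition 3.1.** *Let Assumptions 1–3 hold with $c<p_0$. There are $m_0$, $\varepsilon_0>0$ and $C$, depending only on $(p_0,r_0,D,c)$, such that*
$$\|h-h_0\|\le C\big\{t_m^{-1}\|Q_{Dm}M(h)\|+\|(I-\Pi_m)(h-h_0)\|\big\} \tag{3.1}$$
*for all $m\ge m_0$ and all $h\in\mathcal H$ with $\|h-h_0\|\le\varepsilon_0$. In particular, $M$ has no other root in $\mathcal H$ within distance $\varepsilon_0$ of $h_0$. Under Assumption 4, (3.1) holds on all of $\mathcal H$, with $m_0$ and $C$ depending also on $\omega$.*

The second concerns the bias. The residual of $\Pi_mh_0$ contains a quadratic term of order $b_m^2$, which may far exceed the linear term $t_{m+1}b_m$. A correction inside $V_m$ removes it.

**Proposition 3.2.** *Let Assumptions 1–3 hold with $c<p_0$. For every $m\ge m_0$ there is $h_m\in\mathcal H\cap V_m$ with*
$$\|h_m-h_0\|\le2b_m\qquad\text{and}\qquad\|M(h_m)\|\le3Dt_{m+1}b_m .$$

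### 3.2 Independent and dependent observations

**Theorem 3.3.** *Let Assumptions 1–4 hold with $c<p_0$. There is a constant $C$, depending only on $p_0,r_0,\Lambda,D,c,\omega$ and $(t_j)$, such that for all $n\ge2$*
$$E\|\widehat h-h_0\|^2\le C\min_{m\ge1}\Big\{b_m^2+\frac{m+\ell_n}{n\,t_m^2}\Big\}.$$

Apart from $\ell_n=n^{o(1)}$, the right-hand side is the usual trade-off between squared bias and variance in the linear model. The term $\ell_n$ has no effect on the rates below. The same estimator and the same bound serve for independent and for dependent observations.

## 4 Minimax optimality of the data-driven estimator

### 4.1 Rates of convergence

We consider the mildly and the severely ill-posed case, each with $a>0$:

- **(P-P)** $t_j=j^{-a}$, and $\varphi_n=n^{-2p/(2p+2a+1)}$;
- **(P-E)** $\log(1/t_j)\asymp j^a$ for $j\ge2$, and $\varphi_n=(\log n)^{-2p/a}$.

Let $\mathcal P(p,r)$ consist of all pairs of a law and a structural function $h_0\in\mathcal F(p,r)\cap\mathcal F(p_0,r_0)$ that satisfy (1.1) and Assumptions 1–4.

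Call $\pi(x,w)$ an *admissible design* if it is a bounded density with uniform $w$-marginal whose operator $Kg=\int g(x)\pi(x,\cdot)\,dx$ satisfies Assumption 2 for some constant. For scalar variables, trigonometric bases and $\sum_jt_j<\infty$, an example with values in $[1/2,3/2]$ is
$$\pi(x,w)=1+\gamma\sum_{j\ge2}t_je_j(x)e_j(w),\qquad\gamma=\Big(4\sum_jt_j\Big)^{-1}. \tag{4.1}$$

**Theorem 4.1.** *Let $c<p_0\le p$ and $r>0$. In both cases,*
$$\sup_{\mathcal P(p,r)}E\|\widehat h-h_0\|^2\le C\varphi_n .$$
*Suppose that an admissible design exists and that $D$ and $\omega$ are large enough. Then every estimator $\widetilde h$ satisfies*
$$\sup_{\mathcal P(p,r)}E\|\widetilde h-h_0\|^2\ge\varphi_n/C ,$$
*even if the supremum is restricted to independent samples.*

The estimator therefore adapts exactly to $p$, $r$ and $a$, and to the type of ill-posedness. The lower bound is included for completeness. It follows the reduction of Chen and Reiß (2011), and in case (P-P) its rate is that of Horowitz and Lee (2007).

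### 4.2 The threshold is sharp

**Theorem 4.2.** *Consider scalar variables, trigonometric bases and case (P-P) with $a>1$. Let $1/2<p_0<a$ and $c\ge p_0$. There is a constant $D$ such that, for every large $J$, some density $q$ with $|\partial_yq|\le D$ has the following property. Both $0$ and $r_0J^{-p_0}e_J$ lie in $\mathcal F(p_0,r_0)$ and solve (1.1), and for independent samples each of them satisfies Assumptions 1–3.*

The two structural functions generate the same data, so one of them has risk at least $r_0^2J^{-2p_0}/4$ for every estimator and every $n$. Thus for $p_0\le c$ there is no radius $\varepsilon_0$ as in Proposition 3.1. Uniformly consistent estimation is impossible even within an arbitrarily small neighbourhood. Taking $c=a$ shows that a bounded derivative of $q$ alone does not allow any smoothness below $a$.

### 4.3 Designs with threshold $3/2$

Let $X$ be scalar and read modulo one, and let $(e_j)$ be the trigonometric basis. Functions of $x$ are periodic.

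**Assumption 5.** *The error $U$ has a positive bounded density $f\in C^1(\mathbb R)$, and its distribution function satisfies $F(0)=\tau$. There is $G\in C^2(\mathbb R^2)$ such that*

- *$G(x+1,u)=G(x,u)+1$ and $G(x,0)=x$;*
- *$G_x$ is positive and bounded, and $G_u$ does not change sign;*
- *with $Z=G(X,U)\bmod1$, the pair $(Z,W)$ is independent of $U$ and has a continuous density $\pi$, periodic in $z$.*

In words, $U$ moves the regressor monotonically and leaves the dependence between $X$ and $W$ otherwise unchanged. No differentiability of $\pi$ is required. The estimator does not use this structure.

**Theorem 4.3.** *Let Assumptions 1, 2 and 5 hold.*

*(a) If $h-h_0\in C^1$ and $M(h)=0$, then $h=h_0$.*

*(b) Let $p_0>3/2$ and let $r_0$ be arbitrary. Then Assumption 3 holds with $c=3/2$, and Assumption 4 holds. The enlarged constant $D$ and the function $\omega$ can be chosen independently of $h_0$. Hence Theorem 3.3 and the upper bound of Theorem 4.1 apply.*

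*(c) Suppose that $G_u(z_0,0)\ne0$ for some $z_0$. Then for every small $\lambda>0$ there is a Lipschitz function $\delta_\lambda\ne0$ with $M(h_0+\delta_\lambda)=0$ and*
$$\|\delta_\lambda\|_{(p)}\le C\lambda^{3/2-p}\qquad(0\le p\le3/2).$$

By (c), for $p<3/2$ every $\|\cdot\|_{(p)}$-ball around $h_0$ contains other solutions of (1.1), although $T$ is injective. For $p=3/2$ the same is true of all sufficiently large balls.

**Illustration.** Let $W\in[0,1]$ have a positive continuous density $p_W$, and let $\psi_j=e_j$. Let $U$ be Gaussian with $\tau$-quantile zero, let $V\sim N(0,\sigma^2)$, and let $U,V,W$ be independent. For $\rho\neq0$ put
$$X=W+\rho U+V\bmod1 .$$
Assumption 5 holds with $G(x,u)=x-\rho u$. If $\kappa$ is the wrapped density of $V$, then
$$Tg=f(0)\,p_W\cdot(\kappa*g),\qquad \kappa*e_j=t_je_j,\qquad t_j=\exp\big(-2\pi^2\sigma^2\lfloor j/2\rfloor^2\big).$$
Assumption 2(a) is immediate, and 2(b) follows on pairing $Tg$ with $\kappa*g\in V_m$. So for every $p\ge p_0>3/2$ the estimator has risk $O((\log n)^{-p})$, while for $p<3/2$ the quantile restriction does not identify $h_0$.

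The curvature condition fails in this design. Let $\tau\ne1/2$, so that $f'(0)\ne0$. With $\delta=h-h_0$,
$$\int\frac{R(h)}{p_W}\,dw=\int\big\{F(\delta)-\tau-f(0)\delta\big\}\,dx=\tfrac12f'(0)\|\delta\|^2+O\big(\|\delta\|_\infty\|\delta\|^2\big).$$
Hence $\|R(h)\|\gtrsim\|\delta\|^2$ when $\|\delta\|_\infty$ is small. Suppose that $b_m\asymp m^{-p}$. Both $\Pi_mh_0$ and the function $h_m$ of Proposition 3.2 tend to $h_0$ uniformly, by (A.1) below, and both are at distance at least $b_m$ from $h_0$. Since $t_{m+1}=o(b_m)$, we obtain
$$\frac{\|M(\Pi_mh_0)\|}{\|T(\Pi_mh_0-h_0)\|}\to\infty,\qquad\frac{\|M(h_m)\|}{\|T(h_m-h_0)\|}\to0 .$$
Thus $\|M(h)\|$ and $\|T(h-h_0)\|$ are not comparable on the sieve in either direction. The source condition $\sum_j\langle h_0,e_j\rangle^2/t_j^2<\infty$ fails as well.

## Appendix: Proofs

### A Notations

Constants $C$ may change from line to line. They do not depend on $n$, $m$, $k$ or $h_0$.

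For $g\in V_m$ we have $\|g\|_\infty\le\sqrt{\Lambda m}\,\|g\|$. Summing over dyadic blocks gives
$$\|h-\Pi_mh\|_\infty\le C(m+1)^{1/2-p_0}\|h\|_{(p_0)}. \tag{A.1}$$
Since $q\le D$,
$$\|M(h)-M(h')\|\le D\|h-h'\|. \tag{A.2}$$

The minimum defining $N_m(v)$ is attained at $S_mv$, where $S_m=(T^*T+t_{m+1}^2I)^{-1}T^*$ is linear and bounded. With $\delta=h-h_0$ and $g=S_mR(h)$ we therefore have
$$M(h)=T(\delta+g)+v,\qquad\|g\|\le N_m(R(h)),\qquad\|v\|\le t_{m+1}N_m(R(h)). \tag{A.3}$$

### B Preliminary results

We use two published results.

*Talagrand's inequality* (a consequence of Klein and Rio, 2005, Theorem 1.1). Let $S$ be a sum of independent centred vectors in $\mathbb R^k$, each of norm at most $L$, and let $\sup_{|\theta|=1}\operatorname{Var}(\theta^tS)\le\Sigma$. Then for every $\nu>0$,
$$P\big(|S|>2E|S|+\sqrt{2\Sigma\nu}+4L\nu\big)\le e^{-\nu}.$$

*Coupling* (Berbee, 1979; Viennet, 1997). Cut the sample into consecutive blocks of length $B$, the last possibly shorter. On an enlarged space there is a second sample in which each block has its original law and differs from the original block with probability at most $\beta_B$. Its odd blocks are independent, and so are its even blocks.

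We take $B=\lceil(\log n)^{2D}\rceil$. The two samples then coincide outside an event of probability at most $n\beta_B\le C/n$. For the rest of this section we work with the second sample.

**Lemma B.1.** *Let $|\zeta(y,x)|\le1$ and $\sup_w\iint\zeta^2q\,dy\,dx\le\sigma^2$. Put $\psi^k=(\psi_1,\dots,\psi_k)^t$ and $v_k=\min(\Lambda k+DB\sqrt k,\ B\sigma^2k)$. With probability at least $1-2e^{-\nu}$,*
$$\Big|\frac1n\sum_{i=1}^n\big\{\zeta(Y_i,X_i)\psi^k(W_i)-E\,\zeta\psi^k\big\}\Big|\le\sqrt{\frac{8v_k}n}+\sqrt{\frac{8B\sigma^2\nu}n}+\frac{16B\nu\sqrt{\Lambda k}}n .$$

*Proof.* Let $\eta$ be the centred sum over one block, of length $B'\le B$. Then $|\eta|\le2B\sqrt{\Lambda k}$. For $|\theta|=1$, orthonormality gives $E\,\zeta^2(\theta^t\psi^k)^2\le\sigma^2$. Hence $\operatorname{Var}(\theta^t\eta)\le B'B\sigma^2$ and $E|\eta|^2\le B'B\sigma^2k$.

For the other bound on $E|\eta|^2$, note that the kernel $\psi^k(w)^t\psi^k(w')$ has $L^2$-norm $\sqrt k$. In the expansion of $E|\eta|^2$, each off-diagonal term is thus at most $E|\psi^k(W_i)^t\psi^k(W_j)|\le D\sqrt k$. Each diagonal term is at most $\Lambda k$. So $E|\eta|^2\le B'v_k$.

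The sums $S_1,S_2$ over the odd and the even blocks therefore satisfy $E|S_1|+E|S_2|\le\sqrt{2nv_k}$. Apply Talagrand's inequality to each of them, with $\Sigma=nB\sigma^2$ and $L=2B\sqrt{\Lambda k}$. ∎

**Lemma B.2.** *For $n\ge n_0$, each of the following statements holds with probability at least $1-C/n$.*

*(a) For a fixed $h$, $\ |\widehat M_k(h)-M_k(h)|\le4s_k$ for all $k\le K_n$.*

*(b) For a fixed $k\le K_n$, $\ |\widehat M_k(h)-M_k(h)|\le Cs_k$ for all $h\in\bigcup_{m\le k}\mathcal H_m$.*

*Proof.* Apply Lemma B.1 to $\zeta_h=\mathbf 1\{y\le h(x)\}-\tau$, with $\sigma^2=D$. The number $\ell_n$ eventually exceeds every power of $\log n$. Hence, for large $n$,
$$8v_k\le8\Lambda k+k+16D^2B^2\le9ns_k^2 .$$
If $\nu$ is at most a fixed power of $\log n$, the other two terms in Lemma B.1 are $o(s_k)$, uniformly in $k$. For such $\nu$,
$$P\big(|\widehat M_k(h)-M_k(h)|>4s_k\big)\le2e^{-\nu}. \tag{B.1}$$
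Taking $\nu=2\log n$ and a union bound over $k$ proves (a).

For (b), put $\epsilon=1/(B\log n)$. By (A.1), $\mathcal H$ lies within uniform distance $\epsilon/2$ of a bounded subset of $V_{m'}$, where $m'\le C\epsilon^{-1/(p_0-1/2)}$. So $\mathcal H$ has an $\epsilon$-net in the uniform norm whose log-cardinality is at most a power of $\log n$. By (B.1), the deviation is at most $4s_k$ at all points of this net, with probability at least $1-2/n$.

To each $h\in\bigcup_{m\le k}\mathcal H_m$ assign a net point $h'$ with $\|h-h'\|_\infty\le\epsilon$. Lemma B.1 applies to $\zeta_h-\zeta_{h'}$ with $\sigma^2=D\epsilon$. There are at most $\exp(Ck\log n)$ such differences, so we take $\nu=C'k\log n$ with $C'$ large. With probability at least $1-2/n$, all their deviations are at most
$$C\sqrt{k/n}\,\big(1+Bk\log n/\sqrt n\big).$$
Since $k\le K_n$, this is at most $Cs_k$. ∎

### C Proof of Propositions 3.1 and 3.2

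*Proof of Proposition 3.1.* Write $\delta=h-h_0$ and $\Delta=\|\delta\|$, and for $j\ge1$ put
$$d_j=\|(I-\Pi_j)\delta\|,\qquad \eta_j=t_j^{-1}\|Q_{Dj}M(h)\|,\qquad N_j=N_j(R(h)).$$
The sequence $(\eta_j)$ is non-decreasing, and $d_j\le3r_0(j+1)^{-p_0}$. By (A.3) at level $j$ and Assumption 2,
$$\frac{t_j}D\|\Pi_j(\delta+g)\|\le\|Q_{Dj}T\Pi_j(\delta+g)\|\le t_j\eta_j+t_{j+1}N_j+Dt_{j+1}(d_j+N_j).$$
Since $\Delta\le\|\Pi_j(\delta+g)\|+N_j+d_j$, it follows that
$$\Delta\le D\eta_j+2D^2d_j+3D^2N_j . \tag{C.1}$$

Let $A=24D^2r_0$. Because $c<p_0$, we can choose $m_0$ with $3D^3(A+1)m_0^{c-p_0}\le1/2$. Put $\varepsilon_0=Am_0^{-p_0}$.

Let $\Delta\le\varepsilon_0$ and $m\ge m_0$. Let $j$ be the largest integer in $[m_0,m]$ with $\Delta\le Aj^{-p_0}$. Assumption 3 gives $3D^2N_j\le\Delta/2$, so (C.1) becomes
$$\Delta\le2D\eta_j+4D^2d_j .$$
If $j=m$, this is (3.1). If $j<m$, maximality of $j$ gives $d_j\le3r_0\Delta/A=\Delta/(8D^2)$. Then $\Delta\le4D\eta_j\le4D\eta_m$, and (3.1) holds again. Local uniqueness follows on letting $m\to\infty$.

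Finally, suppose that Assumption 4 holds, that $\Delta>\varepsilon_0$ and that $m\ge\omega(\varepsilon_0)$. Then $\eta_m\ge1/\omega(\varepsilon_0)$, and so $\Delta\le3r_0\le3r_0\,\omega(\varepsilon_0)\,\eta_m$. ∎

*Proof of Proposition 3.2.* Let $\mathcal B=\{u\in V_m:\|u\|\le b_m\}$. For $u\in\mathcal B$ put $h_u=\Pi_mh_0+u$. Then
$$\|h_u\|_{(p_0)}\le r_0+m^{p_0}b_m\le2r_0,\qquad\|h_u-h_0\|\le2b_m\le2r_0m^{-p_0}.$$
In particular $h_u\in\mathcal H$. By Assumption 3 and the choice of $m_0$,
$$N_m(R(h_u))\le2D(2r_0+1)m^{c-p_0}b_m\le b_m .$$
So $u\mapsto-\Pi_mS_mR(h_u)$ maps $\mathcal B$ into itself, and it is continuous by (A.2). By Brouwer's theorem it has a fixed point $u$.

Put $h_m=h_u$. In (A.3), the fixed point equation says that $\Pi_m(\delta+g)=0$. Hence $\delta+g=(I-\Pi_m)(g-h_0)$, which has norm at most $2b_m$. Assumption 2(a) now gives $\|M(h_m)\|\le(2D+1)t_{m+1}b_m$. ∎

### D Proof of Theorem 3.3

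Always $\|\widehat h-h_0\|\le3r_0$, and the asserted bound is at least of order $1/n$. We may therefore assume that $n$ is large and discard events of probability $O(1/n)$. Take $m_0$ from the global part of Proposition 3.1, and define
$$m^\circ=\min\{m\ge m_0:\ 6Dt_{m+1}b_m\le s_m\},\qquad k^\circ=Dm^\circ .$$
Since $b_m\le r_0m^{-p_0}$ and $s_m\ge\sqrt{m/n}$, we have $m^\circ\le Cn^{1/(2p_0+1)}$. As $p_0>1/2$, this gives $k^\circ\le K_n$ for large $n$.

Choose $h^\circ\in\mathcal H_{m^\circ}$ within distance $1/n$ of $h_{m^\circ}$. By Proposition 3.2 and (A.2),
$$\|M(h^\circ)\|\le s_{m^\circ}/2+D/n\le s_{m^\circ}.$$
We work on the event where the coupling succeeds, Lemma B.2(a) holds for $h^\circ$, and Lemma B.2(b) holds for $k^\circ$.

On this event $|\widehat M_k(h^\circ)|\le5s_k$ for $m^\circ\le k\le K_n$. Thus $\Upsilon_{m^\circ}(h^\circ)\le0$, and $\widehat m\le m^\circ$. The test of level $k^\circ$ is then among those passed by $\widehat h$, so
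$$\|Q_{k^\circ}M(\widehat h)\|\le5s_{k^\circ}+Cs_{k^\circ}\le Cs_{m^\circ}.$$
Since $\widehat h\in V_{m^\circ}$, Proposition 3.1 yields
$$\|\widehat h-h_0\|\le C\big(s_{m^\circ}/t_{m^\circ}+b_{m^\circ}\big).$$

It remains to bound the right-hand side by $C(s_m/t_m+b_m)$ for every $m\neq m^\circ$. There are three cases.

- If $m>m^\circ$, then $s_{m^\circ}/t_{m^\circ}\le s_m/t_m$ and $b_{m^\circ}\le s_{m^\circ}/t_{m^\circ+1}\le s_m/t_m$.
- If $m<m^\circ$ and $m^\circ>m_0$, then $b_{m^\circ}\le b_m$. By minimality of $m^\circ$, also $s_{m^\circ}\le\sqrt2\,s_{m^\circ-1}\le6\sqrt2\,Dt_{m^\circ}b_m$.
- If $m<m^\circ=m_0$, then $b_{m^\circ}\le b_m$ and $s_{m_0}/t_{m_0}\le(\sqrt{m_0}/t_{m_0})\,s_m/t_m$. ∎

### E Proof of Theorems 4.1 and 4.2

By (A.1), the functions in $\mathcal H$ are uniformly bounded by some $H$. Let $f$ be a density that equals a small constant $f_0$ on $[-2H,2H]$ and has Gaussian tails. Choose the widths of the two tails so that its distribution function $F$ satisfies $F(0)=\tau$. Then $(\log f)'$ is Lipschitz. Consequently the Kullback–Leibler divergence between two translates of $f$ is at most $C$ times their squared distance.

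*Proof of Theorem 4.1.* The upper bound follows from Theorem 3.3 and $b_m\le rm^{-p}$. In case (P-P) take $m\asymp n^{1/(2p+2a+1)}$. In case (P-E) take for $m$ a small multiple of $(\log n)^{1/a}$.

For the lower bound, let $\pi$ be admissible. For $h_0\in\mathcal F(p,r)\cap\mathcal F(p_0,r_0)$, consider independent observations with density
$$q(y,x,w)=f(y-Kh_0(w))\,\pi(x,w).$$
For $h\in\mathcal H$ we have $|h(x)-Kh_0(w)|\le2H$. Hence $M(h)=f_0K(h-h_0)$. So (1.1) holds, $T=f_0K$ and $R=0$, which gives Assumptions 1–3 for large $D$.

Assumption 2 makes $T$ injective. Indeed, $Tg=0$ implies $\|\Pi_mg\|\le D^2\|(I-\Pi_m)g\|\to0$. Compactness of $\mathcal F(p_0,3r_0)$ then gives Assumption 4 with one function $\omega$ for all $h_0$.

Let $m$ be the smallest positive integer with $nt_{m+1}^2m^{-2p-1}\le1$. For $\theta\in\{-1,1\}^m$ put
$$h_\theta=\alpha\, m^{-p-1/2}\sum_{j=1}^m\theta_je_{m+j}.$$
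Then $\|h_\theta\|_{(p_0)}\le\|h_\theta\|_{(p)}\le2^p\alpha$, so these functions are allowed when $\alpha$ is small. If $\theta$ and $\theta'$ differ in one coordinate, the divergence between the two samples is at most
$$Cn\|K(h_\theta-h_{\theta'})\|^2\le C\alpha^2\le1/2 .$$
By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), every estimator of $\theta$ then has expected Hamming loss at least $m/4$ at some $\theta$. The maximal risk is thus at least $\alpha^2m^{-2p}/4$, which is of order $\varphi_n$. ∎

*Proof of Theorem 4.2.* Take $\pi$ from (4.1), so that $Ke_J=\gamma t_Je_J$. Let $\chi$ be smooth and compactly supported, with $\chi(y)=y^2$ on $[-2H,2H]$. Put
$$\epsilon=r_0J^{-p_0},\qquad\vartheta=f_0\gamma t_J/\epsilon,\qquad q(y,x,w)=f(y)\pi(x,w)-\vartheta\,\chi'(y)\,e_J(w).$$
Since $p_0<a$, we have $\vartheta\to0$ as $J\to\infty$. For large $J$, therefore, $q$ is a density with uniform $w$-marginal, and $q$ and $\partial_yq$ are bounded uniformly in $J$. On $\mathcal H$,
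$$M(h)=f_0Kh-\vartheta\|h\|^2e_J .$$
This vanishes at $0$ and at $\epsilon e_J$.

The derivative at $0$ is $f_0K$. The derivative at $\epsilon e_J$ is the same diagonal operator with the sign of its $J$-th eigenvalue reversed. Both satisfy Assumption 2 with a constant independent of $J$.

At either root $h_0$, the remainder is $R(h)=-\vartheta\|h-h_0\|^2e_J$. Moreover,
$$\vartheta N_m(e_J)=\frac{\vartheta}{(f_0^2\gamma^2t_J^2+t_{m+1}^2)^{1/2}}\le CJ^{p_0-a}\min(J,m+1)^a\le Cm^{p_0}\le Cm^c .$$
This is Assumption 3. ∎

### F Proof of Theorem 4.3

Let $\xi(\cdot,u)$ be the inverse of $G(\cdot,u)$. Then $X=\xi(Z,U)$ modulo one, and $\xi(z,0)=z$. For a periodic Lipschitz function $\delta$ define
$$F_\delta(z)=P\big(U\le\delta(\xi(z,U))\big),\qquad\Phi(x)=G(x,\delta(x)).$$
The density of $(U,X,W)$ is $f(u)\,G_x(x,u)\,\pi(G(x,u),w)$. Therefore
$$Tg=f(0)\int g(z)\pi(z,\cdot)\,dz,\qquad M(h_0+\delta)=T\Big(\frac{F_\delta-\tau}{f(0)}\Big). \tag{F.1}$$
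As in Appendix E, $T$ is injective. So $h_0+\delta$ is a root of $M$ if and only if $F_\delta=\tau$ almost everywhere.

Let $\phi$ be periodic and continuously differentiable. Substituting $z=G(x,u)$ for each fixed $u$ gives
$$\int_0^1\phi'(F_\delta-\tau)\,dz=\int_0^1\!\!\int_0^{\delta(x)}f(u)\,\partial_x\big[\phi(G(x,u))\big]\,du\,dx .$$
The function $x\mapsto\int_0^{\delta(x)}f(u)\phi(G(x,u))\,du$ is periodic and Lipschitz, so its derivative integrates to zero. Hence
$$\int_0^1\phi'(F_\delta-\tau)\,dz=-\int_0^1\phi(\Phi(x))\,f(\delta(x))\,\delta'(x)\,dx . \tag{F.2}$$

*Proof of (a).* Let $\delta\in C^1$ and $F_\delta=\tau$ almost everywhere. By (F.2), $\Phi$ maps the measures $f(\delta)(\delta')_+\,dx$ and $f(\delta)(\delta')_-\,dx$ to the same measure $\mu$ on the circle. Suppose that $G_u\le0$; in the other case exchange the roles of the two measures.

We have $\Phi'=G_x+G_u\delta'$, which is positive on the compact set $\{\delta'\le0\}$. This set is thus covered by finitely many arcs on which $\Phi'$ is bounded below by a positive constant. Computing $\mu$ from the second measure, we get $\mu(I)\le C|I|$ for every arc $I$.

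Assume that $\Phi'(x_0)=0$ for some $x_0$. Then $\delta'(x_0)>0$. The arc $I_s=\Phi([x_0-s,x_0+s])$ has length $o(s)$ as $s\to0$. Computing $\mu$ from the first measure, however, gives $\mu(I_s)\ge s/C$. This is a contradiction.

So $\Phi'$ never vanishes. Since $\Phi(x+1)=\Phi(x)+1$, the map $\Phi$ is a diffeomorphism of the circle. Now (F.2) forces $f(\delta)\delta'=0$, so $\delta$ is constant. Finally $F(\delta)=F_\delta=\tau$ gives $\delta=0$. ∎

*Proof of (b).* The differences $\delta=h-h_0$ lie in $\mathcal F(p_0,3r_0)$. For $g\in V_m$ we have $\|g\|_{C^1}\le Cm^{3/2}\|g\|$. Since $p_0>3/2$, dyadic summation shows that $\delta\in C^1$ and
$$\|\delta\|_{C^1}\le Cm^{3/2}\big(\|\delta\|+m^{-p_0}\big)\qquad\text{for all }m\ge1. \tag{F.3}$$
By (F.1), $M(h_0+\delta)$ depends on $\delta$ but not on $h_0$. Part (a) and compactness of $\mathcal F(p_0,3r_0)$ therefore give Assumption 4, uniformly in $h_0$.

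By (F.1) again, $R(h)=Tg_\delta$ with $g_\delta=(F_\delta-\tau)/f(0)-\delta$. Hence $N_m(R(h))\le\|g_\delta\|$. In view of (F.3), Assumption 3 with $c=3/2$ follows from
$$\|g_\delta\|\le C\|\delta\|_{C^1}\|\delta\|. \tag{F.4}$$

To prove (F.4), let $L$ bound $|\xi_u|$ for $|u|\le1$. Suppose first that $\|\delta\|_{C^1}\le1/(2L+2)$. The function $u\mapsto u-\delta(\xi(z,u))$ has derivative at least $1/2$ on $[-1,1]$, and it has the sign of $u$ for $|u|\ge1$. It therefore has a unique zero $u(z)$, and $F_\delta(z)=F(u(z))$. Its value at $u=0$ is $-\delta(z)$, so $|u(z)|\le2|\delta(z)|$. Moreover,
$$|u(z)-\delta(z)|\le L\|\delta'\|_\infty|u(z)|,\qquad|F(u(z))-\tau-f(0)u(z)|\le Cu(z)^2 .$$
Hence $|g_\delta(z)|\le C\|\delta\|_{C^1}|\delta(z)|$, which gives (F.4).

If instead $\|\delta\|_{C^1}>1/(2L+2)$, then (F.3) with a large fixed $m$ bounds $\|\delta\|$ from below. Since $\|g_\delta\|\le C$, (F.4) holds in this case too. ∎

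*Proof of (c).* Use the coordinates $(z,v)$ with $v=F(u)-\tau$, and let $\Gamma(z,v)=\xi(z,F^{-1}(\tau+v))$ be the corresponding value of $x$. The function $\Gamma$ is of class $C^2$ near $(z_0,0)$, with
$$\Gamma(z,0)=z,\qquad \Gamma_v(z_0,0)=-G_u(z_0,0)/f(0)=:\gamma_0\ne0 .$$
Put $\alpha=2\lambda/(3\gamma_0)$, and consider the polygonal path in the $(z,v)$-plane through
$$(z_0,0),\qquad(z_0+\lambda,-\alpha),\qquad(z_0,\alpha),\qquad(z_0+\lambda,0).$$
Parametrise each of its three sides linearly by $s\in[0,1]$. On every side, $d\Gamma/ds=\lambda/3+O(\lambda^2)$. For small $\lambda$, then, $x=\Gamma$ increases strictly from $z_0$ to $z_0+\lambda$ along the path.

In the $(x,u)$-plane the path is thus the graph of a function $\delta_\lambda\ne0$. It vanishes at both end points, and we extend it by zero and periodically. On each side, the first derivatives of $x$ and $u$ with respect to $s$ are $O(\lambda)$ and the second derivatives are $O(\lambda^2)$. So $\delta_\lambda'$ is bounded and has bounded variation over a period, uniformly in $\lambda$.

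Along the path, $\Phi(x)=z$ and $f(\delta_\lambda)\delta_\lambda'\,dx=dv$. Each side covers $[z_0,z_0+\lambda]$ once at constant speed. The integral on the right of (F.2) therefore equals
$$(-\alpha+2\alpha-\alpha)\,\frac1\lambda\int_{z_0}^{z_0+\lambda}\phi(z)\,dz=0 .$$
Thus $F_{\delta_\lambda}$ is constant almost everywhere. For $z$ far from $z_0$, we have $\delta_\lambda(\xi(z,u))=0$ whenever $|u|\le\|\delta_\lambda\|_\infty$, and so $F_{\delta_\lambda}(z)=F(0)=\tau$. The constant is therefore $\tau$, and $M(h_0+\delta_\lambda)=0$.

Finally, $\|\delta_\lambda\|\le C\lambda^{3/2}$, because $\delta_\lambda$ is uniformly Lipschitz and supported on an arc of length $\lambda$. The bounded variation of $\delta_\lambda'$ gives $|\langle\delta_\lambda,e_j\rangle|\le Cj^{-2}$. Together these yield
$$\|\delta_\lambda-\Pi_m\delta_\lambda\|\le C\min\big(\lambda,(m+1)^{-1}\big)^{3/2},$$
and the bound on $\|\delta_\lambda\|_{(p)}$ follows. ∎
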